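\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cover}{\mathsf{Cover}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hd}[1]{\|#1\|_{(k)}}
\newcommand{\tO}{\widetilde O}

\title{Derandomizing Low-rank Approximation in Input Sparsity Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized sketching computes a near-optimal rank-$k$ approximation of a sparse
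$n\times d$ matrix $A$ with a constant number of operations per nonzero entry. The known
deterministic methods need about $k$ or more. We remove this gap up to an arbitrarily small
power of $k$. For every fixed $\eta>0$, we give a deterministic algorithm that finds a
$(1+\eps)$-approximation in Frobenius norm with
$O(\nnz(A)\,k^{\eta}/\eps^{1+\eta})+\tO((n+d)\poly(k/\eps))$ arithmetic operations. The
algorithm is non-uniform: it reads a table of $\poly(k/\eps)$ signs. One table serves all
real matrices of all sizes, and almost every table will do.

We also obtain two results that need no table. The first is a rank-$k$ approximation within a
factor $15k^{1/4}$ of optimal in time $O(\nnz(A)\,k^\eta)+\tO((n+d)\poly(k))$. The second is
the exact rank $r$ of $A$, with a rank factorization, in time
$O(\nnz(A)\,r^\eta)+\tO((n+d)\poly(r))$. None of these bounds involves a condition number.
\end{abstract}

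\section{Introduction}

The fastest algorithms for low-rank approximation are randomized. Clarkson and
Woodruff~\cite{CW} find a $(1+\eps)$-approximation of rank $k$ in time
$O(\nnz(A))+\tO((n+d)\poly(k/\eps))$, where $\nnz(A)$ is the number of nonzero entries.
Whether the speedups of randomized linear algebra can be had deterministically is described as
a central open question in~\cite{BDMRSW}. For low-rank approximation, the standard
deterministic method is Frequent Directions~\cite{GLPW}, which takes time $O(ndk/\eps)$.

The usual ways of removing randomness do not help. A sketch cannot be fixed in advance,
because some rank-one matrix lies in its kernel. Trying all seeds of a pseudorandom sketch
multiplies the leading term by the number of seeds.

We fix a small table of sketches and let the input decide where each of them is used. A
trimming step reduces the problem to blocks of size $\poly(k/\eps)$. In a block, we group the
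rows and the columns by their norms in the current residual, and we compress each pair of
groups with its own entry of the table. A low-rank matrix has too few degrees of freedom to
defeat many entries. Since the groups are balanced, the few that it defeats carry little of its
mass.

{\bf Our contributions} are three deterministic algorithms. Below, $\eta>0$ is any constant.
\begin{itemize}
\item {\bf Relative error with a fixed table:} We compute a $(1+\eps)$-approximation with
$O(k^\eta/\eps^{1+\eta})$ operations per nonzero (Theorem~\ref{thm:main}). The table depends
only on $k,\eps,\eta$, and the algorithm is correct on every input, including inputs chosen
with knowledge of the table. For fixed $\eps$ and non-uniform algorithms, this answers the
question above for low-rank approximation, up to the factor $k^\eta$.

\item {\bf Approximation without a table:} Replacing the table by an explicit sampling
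pattern gives the factor $15\alpha$ with $O(k^{1/2+\eta}/\alpha^2)$ operations per nonzero, for
any $1\le\alpha\le k^{1/4}$ (Theorem~\ref{thm:explicit}).

\item {\bf Exact rank:} We compute the rank $r$ and a rank factorization with $O(r^\eta)$
operations per nonzero, again without a table (Corollary~\ref{cor:rank}).
\end{itemize}
We do not know how to construct the table in polynomial time without a hardness assumption, so
the uniform version of Theorem~\ref{thm:main} remains open. The polynomials in the additive
terms have large degree, depending on $\eta$, and we have not tried to reduce it.

\medskip
{\bf Notation:} We write $z=\nnz(A)$ and $N=n+d$. The symbol $\tO$ hides powers of $\log N$,
and constants in running times may depend on $\eta\le1/2$. For a matrix $X$, $\|X\|$ is the
spectral norm, $\|X\|_1$ is the sum of the absolute entries, and $X_I$ consists of the rows in
the set $I$. $P_\Gamma(X)$ keeps the entries selected by a pattern $\Gamma$ and zeroes the
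others. $X_k$ is a best rank-$k$ approximation, $\tau(X)=\|X-X_k\|_F$, and
$\hd{X}=\|X_k\|_F$. Time counts arithmetic operations and comparisons on real numbers. As usual,
the SVD of an $a\times b$ matrix costs $O(ab\min\{a,b\})$. We make no claim about bit
complexity.

\section{Related results}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Type & $\|A-L\|_F/\tau(A)$ & Leading term \\ \hline
{\bf Theorem~\ref{thm:main}} & deterministic, with table & $1+\eps$ & $z\,k^\eta/\eps^{1+\eta}$\\ \hline
{\bf Theorem~\ref{thm:explicit}} & deterministic & $15k^{1/4}$ & $z\,k^\eta$\\ \hline
{\bf Theorem~\ref{thm:explicit}} & deterministic & $15$ & $z\,k^{1/2+\eta}$\\ \hline
Merging the coresets of \cite{CEMMP} & deterministic & $1+\eps$ & $z\,k/\eps^2$\\ \hline
Frequent Directions \cite{GLPW} & deterministic & $1+\eps$ & $ndk/\eps$\\ \hline
Sparse embeddings \cite{CW} & randomized & $1+\eps$ & $z$\\ \hline
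\end{tabular}
\caption{Computing a rank-$k$ approximation $L$. Terms $\tO(N\poly(k/\eps))$ are omitted.}
\end{table}

\noindent{\bf Deterministic low-rank approximation:} Rank-revealing QR~\cite{GE} and Frequent
Directions do not exploit sparsity, and the sparse version of Frequent Directions~\cite{GLP} is
randomized. Small weighted subsets of rows that preserve all rank-$k$ projection costs can be
found deterministically~\cite{CEMMP,FVR}. Merging them repeatedly gives the bound in the table
above. We use this method as a subroutine (Lemma~\ref{lem:coreset}). Bhattacharjee et
al.~\cite{BDMRSW} sample entries along an expander and obtain additive approximations for
matrices with bounded entries.

\medskip
\noindent{\bf Entry sampling and pivoting:} Bhojanapalli, Jain and Sanghavi~\cite{BJS} use row
and column norms in place of leverage scores, and fit a low-rank model to randomly sampled
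entries only. Section~\ref{sec:explicit} uses both techniques, with the norms taken from the
residual. Our initialization is a form of cross approximation~\cite{Beb}. Bounding its error
through the product of the pivots is a known device; see Gilles~\cite{Gil}.

\medskip
\noindent{\bf Matrix rank:} Cheung, Kwok and Lau~\cite{CKL} compute the rank over any field in
randomized time $\tO(z+r^\omega)$. Gaussian elimination takes $O(ndr^{\omega-2})$. Forbes and
Shpilka~\cite{FS} recover a matrix from explicit linear measurements when its rank is promised
to be small. Corollary~\ref{cor:rank} needs no promise.

\medskip
\noindent{\bf Rectangular matrix products:} Alman and Vassilevska Williams~\cite{AV} recently
showed how to compute selected entries of a thin product faster than the whole product can be
written down; see also~\cite{KL}. We need the transpose of their algorithm
(Lemma~\ref{lem:thin}). We also use the bound of Lotti and Romani~\cite{LR} for products with a
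very long inner dimension.

\section{Low-rank Approximation with a Fixed Table}\label{sec:main}

Let $0<\eps\le1/4$. Let $c$ be a large integer depending on $\eta$, and let $\kappa_0$ be a
large constant depending on $c$. Let $\kappa$ be the least power of two that is at least
$\max\{k/\eps,\kappa_0\}$, so that $k\le\eps^2\kappa^2$. With a large absolute constant $C$, put
\begin{gather*}
h=\kappa^3,\qquad G=\kappa^5,\qquad T=\kappa^{40},\qquad B=\kappa^{17c},\qquad s=B/G,\\
\gamma=\kappa^{-26},\qquad w=\log_2^2\kappa,\qquad \delta=\sqrt{\eps/(32w)},\qquad
t=\lceil C\delta^{-2}\log\kappa\rceil=O(\eps^{-1}\log^3\kappa).
\end{gather*}
A \emph{table} is an array of matrices $C_{IJ}\in\{\pm t^{-1/2}\}^{t\times G}$ with
$I,J\in[T]$. We use a deterministic routine $\Cover(X,h')$, given in Lemma~\ref{lem:coreset}. It
returns at most $k+h'$ orthonormal columns $U$ with
\begin{equation}\label{eq:cover}
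\|X-UU^TX\|^2\le 2\tau(X)^2/h'.
\end{equation}
Algorithm~\ref{alg:main} has three stages.

\medskip
{\em Trimming:} Sort the rows by decreasing number of nonzeros, pad with zero rows, and cut
them into \emph{strips} of $B$ rows. A column is \emph{heavy} in a strip if it has more than $s$
nonzeros there, and \emph{light} otherwise. In each strip, \emph{mark} the $2hs$ rows with the
largest norm on the light columns. Set the entries in unmarked rows and light columns to zero,
and call the result $A'$. The \emph{core} of a strip is its submatrix of unmarked rows and heavy
columns.

Pad each core with zero columns and cut it into \emph{windows} of $B$ columns. In a window,
give each row the largest power of two $g\le G$ such that it has at most $B/g$ nonzeros there.
The rows of a window with the same $g$ form a \emph{block}. Partition the columns of the block
into \emph{chunks} of $g$ columns, so that every row has at most $w$ nonzeros in every chunk
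(Lemma~\ref{lem:trim}).

\medskip
{\em Refinement:} For each block $M$, Sub-routine~\ref{alg:refine} finds orthonormal columns
$Q$ for which $\hd{M-QQ^TM}$ is small compared with $\tau(M)$. It starts from a crude
approximation and improves it in rounds. Each round divides the rows, and also the chunks, into
$T$ groups, which we identify with $[T]$. The row group $I$ is compressed by a block diagonal
matrix $S_I$. On a chunk of group $J$, $S_I$ consists of the first $g$ rows of $C_{IJ}^T$. On
a chunk that is in no group it is zero.

\medskip
{\em Merging:} The subspaces found in a strip are merged into one. Projecting on these
subspaces reduces the number of nonzeros by a factor of about $\kappa^2$, and then the coreset
method is fast enough to finish.

\begin{theorem}\label{thm:main}
Fix $\eta>0$, $k\ge1$ and $0<\eps\le1/4$. All but a $2^{-\kappa}$ fraction of the tables have
the following property. For all $n,d$ and all $A\in\R^{n\times d}$, Algorithm~\ref{alg:main}
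returns a matrix $L$ of rank at most $k$, in factored form, with
\[
\|A-L\|_F^2\le(1+28\eps)\,\|A-A_k\|_F^2 .
\]
The algorithm is deterministic and takes time
$O(\nnz(A)\,k^\eta/\eps^{1+\eta})+\tO((n+d)\poly(k/\eps))$.
\end{theorem}

\begin{algorithm}[t]
\caption{Deterministic low-rank approximation}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE $A$, $k$, $\eps$, a table
\STATE Trim $A$ to $A'$, and form the blocks and their chunks.
\STATE For each block $M$, compute $Q=\mathsf{Refine}(M)$.
\STATE For each core $K$, let $H$ be $K$ with every block $M$ replaced by $QQ^TM$. Compute
$U_K=\Cover(H,h)$.
\STATE Let $W$ be block diagonal, equal to the identity on the marked rows and to $U_K$ on the
rows of each core $K$. Compute $Z=W^TA'$.
\STATE Find at most $k$ orthonormal columns $V$ with
$\|Z-ZVV^T\|_F^2\le(1+\eps)\tau(Z)^2$ (Lemma~\ref{lem:coreset}).
\ENSURE $L=(WZV)V^T$
\end{algorithmic}
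\end{algorithm}

\floatname{algorithm}{Sub-routine}
\begin{algorithm}[t]
\caption{$\mathsf{Refine}$}\label{alg:refine}
\begin{algorithmic}[1]
\REQUIRE a block $M$ and its chunks
\STATE Compute an initial $L$ of rank at most $k$ (Lemma~\ref{lem:init}).
\FOR{$C\log B$ rounds}
\STATE Let $E=M-L$ and $e=\|E\|_F^2$. The \emph{mass} of a set of rows or columns is its squared
Frobenius norm in $E$. Call a row or a chunk \emph{large} if its mass exceeds $e/T$.
\STATE Divide the other rows into $T$ groups of mass at most $2e/T$, by always adding to the
lightest group. Do the same with the other chunks.
\STATE For each row group $I$, compute $U_I=\Cover(M_IS_I,\kappa^{13})$.\label{step:sketch}
\STATE Let $\mathcal U_I\subseteq\R^I$ be spanned by $U_I$, the columns of $L_I$, and the columns
of $M_I$ in large chunks.
\STATE Let $Q$ be an orthonormal basis of the sum of all $\mathcal U_I$ and the coordinate axes
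of the large rows. Set $L\gets Q(Q^TM)_k$.
\ENDFOR
\ENSURE the last $Q$
\end{algorithmic}
\end{algorithm}

\subsection{Computation complexity}\label{sec:time}

For a block $M$ put $\size(M)=\nnz(M)+sB$. The strips have at most $z/s$ heavy columns in
total, so there are at most $z/(sB)+\lceil n/B\rceil$ windows. A window has $O(\log\kappa)$
blocks. Hence
\begin{equation}\label{eq:size}
\sum_M\size(M)=O\big((z+NB^2)\log\kappa\big).
\end{equation}
If $g<G$, every row of the block has more than $B/(2g)$ nonzeros. So a block with $n_M$ rows
always satisfies
\begin{equation}\label{eq:dense}
n_MB/g\le2\size(M).
\end{equation}

We apply Lemmas~\ref{lem:thin} and~\ref{lem:coreset} with $\eta/100$ in place of $\eta$. Several
costs per block have the form $B\kappa^{O(1)}$ with an exponent that does not depend on $c$
(note that $\log B\le\kappa$). We choose $c$ so that they are all at most $sB=B^2/G$.

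Consider one round. The basis $Q$ has at most $T+T(2k+\kappa^{13}+TG)\le\kappa^{86}$ columns.
The masses follow from the products of $M$ and $M^T$ with the factors of $L$. These products and
$Q^TM$ cost $O(\size(M)\kappa^{0.9\eta})$ by Lemma~\ref{lem:thin} with $D=\kappa^{86}$.
By~\eqref{eq:dense}, the matrices $M_IS_I$ have $O(t\size(M))$ entries in total, \emph{zeros
included}, and they can be formed in that time. By the dense bound in Lemma~\ref{lem:coreset},
Step~\ref{step:sketch} costs $O(t\size(M)\kappa^{0.9\eta})$. The rest of the round costs
$B\kappa^{O(1)}$. There are $O(\log\kappa)$ rounds. With~\eqref{eq:size} and
Lemmas~\ref{lem:trim} and~\ref{lem:init}, the first two stages therefore take time
$O(z\kappa^\eta/\eps)+\tO(N\poly(\kappa))$.

The matrix $H$ is never written out. A window of $H$ is a product $\bar Q\bar Z$ with inner
dimension at most $\kappa^{87}$, and we replace it by $\bar Q(\bar Z\bar Z^T)^{1/2}$. This
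preserves $HH^T$ and hence both sides of~\eqref{eq:cover}. So $U_K$ costs $B\kappa^{O(1)}$ per
window, plus $\tO(B\poly(\kappa))$. The products $U_K^TK$ are computed window by window with
Lemma~\ref{lem:thin}. By Lemma~\ref{lem:trim},
\[
\nnz(Z)\le 2z/\kappa^2+Bd+(k+h)z/s=O(z/\kappa^2+Bd).
\]
Since $k/\eps^2\le\kappa^2$, computing $V$ and $WZV$ takes time $O(z)+\tO(N\poly(\kappa))$.

\subsection{Proof overview}\label{sec:overview}

The lemmas of this subsection are proved in Appendix~\ref{app:main}. The first one shows that
the discarded entries can be as large as the optimal error in Frobenius norm, but are negligible
in spectral norm.

\begin{lemma}[Trimming]\label{lem:trim}
The matrix $\Delta=A-A'$ satisfies $\|\Delta\|_F\le\tau(A)$ and $\|\Delta\|^2\le\tau(A)^2/h$.
The marked rows have at most $2z/\kappa^2+Bd$ nonzeros. The blocks are formed in time
$O(z)+\tO(N\poly(\kappa))$. The chunks of a block $M$ exist and are found in time
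$O(\size(M)\log B)$.
\end{lemma}

\begin{lemma}[Initialization]\label{lem:init}
After $\poly(B)$ preprocessing, one can compute for each block $M$ a matrix $L$ of rank at most
$k$ with $\|M-L\|_F=O(B^4)\,\tau(M)$, in time $O(\size(M)\log^6B)$.
\end{lemma}

The factor $B^4$ depends neither on $N$ nor on the conditioning of $M$, so $O(\log\kappa)$
rounds remove it. We now state what the rounds require of the table. For $\ell\in\R^G$, let
$\ell^\flat$ be $\ell$ with its $w$ entries of largest magnitude set to zero, ties being broken by
index.

\begin{definition}
A matrix $C\in\R^{t\times G}$ \emph{preserves} the pair $(\ell,y)\in\R^G\times\R^G$ if
\[
|\ip{Cf}{Cy}-\ip fy|\le\delta\|f\|\|y\|
\]
for $f=\ell^\flat$ and for every coordinate vector $f$. A table is \emph{$\gamma$-good} if, for
all vectors $u_I,u'_I\in\R^k$ and all matrices $V_J,V'_J\in\R^{G\times k}$, there are at most
$\gamma T^2$ pairs $(I,J)$ for which $C_{IJ}$ does not preserve $(V'_Ju'_I,\,V_Ju_I)$.
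\end{definition}

The truncation $\ell^\flat$ is needed because $M$ and $L$ can be arbitrarily large compared
with their difference. An error proportional to $\|\ell\|$ would be of no use.

\begin{lemma}[Tables]\label{lem:table}
All but a $2^{-\kappa}$ fraction of the tables are $(\gamma/2)$-good.
\end{lemma}

\begin{lemma}[Descent]\label{lem:descent}
If the table is $\gamma$-good, then $\hd{M-QQ^TM}^2\le\eps e$ in every round of
Sub-routine~\ref{alg:refine}.
\end{lemma}

\begin{lemma}[Merging]\label{lem:merge}
Let $\xi\ge2\eps$. If $\hd{M-QQ^TM}^2\le\xi\tau(M)^2$ for every block, then the output of
Algorithm~\ref{alg:main} satisfies
$\|A-L\|_F^2\le\frac{1+4\xi+4\eps}{1-2\eps}\,\tau(A)^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:table} we may assume that the table is $\gamma$-good. By
Lemma~\ref{lem:descent} and fact (P3) of Appendix~\ref{app:tools}, a round replaces $e$ by at
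most $\tau(M)^2+e/4$. By Lemma~\ref{lem:init}, the last round starts with $e\le2\tau(M)^2$. So
Lemma~\ref{lem:merge} applies with $\xi=2\eps$, and $(1+12\eps)/(1-2\eps)\le1+28\eps$. The
running time was bounded in Section~\ref{sec:time}.
\end{proof}

\noindent{\bf Remarks:} Goodness is a universal sentence over the reals of size
$\poly(\kappa)$, so it can be decided in polynomial space~\cite{Can}. Exhaustive search
therefore finds a good table in time $2^{\poly(k/\eps)}$.

Polynomial time suffices if some language in $\mathsf E$ needs circuits of size
$2^{\Omega(n)}$ for all large $n$, even with $\mathsf{PSPACE}$ gates. The generator
of~\cite{KvM} then lists $p=\poly(\kappa)$ tables, all but a $\gamma/2$ fraction of which are
$(\gamma/2)$-good. The $p\times p$ array whose $i$th row repeats the $i$th table is one
$\gamma$-good table of side $pT$. The algorithm works with a good table of any polynomial side,
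after enlarging $c$.

\section{Approximation and Rank without a Table}\label{sec:explicit}

Only Step~\ref{step:sketch} of Sub-routine~\ref{alg:refine} reads the table. In this section we
replace that step by a fit to an explicit sample of the entries.

Let $q$ be a power of two. For $\zeta\in\F_q$, define a $0/1$ pattern $\Gamma_\zeta$ of order
$q^j$, with rows and columns indexed by $\F_q^{j-1}\times\F_q$, by
\begin{equation}\label{eq:pattern}
\Gamma_\zeta\big((x,x_0),(y,y_0)\big)=1\iff \ip xy+x_0+y_0=\zeta .
\end{equation}
The $q$ patterns are disjoint, cover all positions, and have density $1/q$.

\medskip
{\bf Algorithm:} Given $1\le\alpha\le k^{1/4}$, let $q\le2\alpha^2$ be the least power of two
above $\alpha^2$. Run Algorithm~\ref{alg:main} with $\eps=1/4$ and two changes to
Sub-routine~\ref{alg:refine}.
\begin{enumerate}
\item The chunks are single columns, and $T$ is the least power of $q$ with $T\ge16k^2q$.
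\item In Step~\ref{step:sketch}, regard each $\Gamma_\zeta$ of order $T$ as a set of pairs of
groups, and choose one that selects at most $\nnz(M)/q$ nonzeros. Let $M^{(I)}$ consist of the
columns of $M_I$ that it selects. Use Lemma~\ref{lem:coreset} to find at most $k$ orthonormal
columns $U_I$ with $\|M^{(I)}-U_IU_I^TM^{(I)}\|_F^2\le2\tau(M^{(I)})^2$.
\end{enumerate}

\begin{theorem}\label{thm:explicit}
Fix $\eta>0$. For every $A$, $k$ and $1\le\alpha\le k^{1/4}$, this deterministic algorithm
returns $L$ of rank at most $k$, in factored form, with $\|A-L\|_F\le15\alpha\|A-A_k\|_F$. It
takes time $O(\nnz(A)\,k^{1/2+\eta}/\alpha^2)+\tO((n+d)\poly(k))$.
\end{theorem}

A finite approximation factor forces exact recovery when the rank is at most $k$, and we can
recognize when this has happened.

\begin{corollary}\label{cor:rank}
Fix $\eta>0$. The rank $r\ge1$ of $A\in\R^{n\times d}$, and a factorization of $A$ with inner
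dimension $r$, can be computed deterministically in time
$O(\nnz(A)\,r^\eta)+\tO((n+d)\poly(r))$.
\end{corollary}

\appendix

\section{Tools}\label{app:tools}

We use three elementary facts.
\begin{itemize}
\item[(P1)] If $X^{(1)},X^{(2)},\dots$ are submatrices of $X$ with no common position, then
$\sum_i\tau(X^{(i)})^2\le\tau(X)^2$; restrict $X_k$ to see this. If they contain all nonzeros of
$X$, it follows that $\hd X^2\le\sum_i\hd{X^{(i)}}^2$.
\item[(P2)] $\tau$ is $1$-Lipschitz in Frobenius norm, and $\hd\cdot$ is a norm bounded by
$\sqrt k\|\cdot\|$. Neither increases under multiplication by a contraction.
\item[(P3)] If $Q$ has orthonormal columns and $R$ projects on their orthogonal complement, then
\[
\|X-Q(Q^TX)_k\|_F^2=\|RX\|_F^2+\tau(Q^TX)^2\le\tau(X)^2+\hd{RX}^2 .
\]
Indeed, the left side is at most $\|X-QQ^TX_k\|_F^2=\tau(X)^2+\|RX_k\|_F^2$, and $RX_k$ is $RX$
times a projection of rank at most $k$.
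\end{itemize}
We also use the following published results.
\begin{itemize}
\item[(K1)] \cite{CNW} If $\|X\|^2\le1$ and $\|X\|_F^2\le r$ with $r\ge1$, then for $0<\beta<1$
a deterministic polynomial-time algorithm finds a diagonal $S$ with $O(r/\beta^2)$ nonzeros and
$\|X^TS^2X-X^TX\|\le\beta$.
\item[(K2)] \cite{LR} For every $\eta>0$ there is an integer $a$ such that a $p\times p^a$ matrix
and a $p^a\times p$ matrix can be multiplied in time $O(p^{a+1+\eta})$.
\item[(K3)] \cite[Lemma 1]{CLMMPS} For $U\in\R^{B\times r}$ and $\theta>0$ there is a diagonal
$D$ with entries in $[0,1]$, at most $r/\theta$ of its diagonal entries different from $1$, such
that all leverage scores of $DU$ are at most $\theta$. That is, $x_i^2\le\theta\|x\|^2$ for all
$i$ and all $x$ in the column space of $DU$.
\item[(K4)] \cite{GUV,BGIKS} For $p\le B$ one can construct in time $\poly(B)$ a matrix $\Phi$
with $B$ columns, $O(\log^6B)$ nonzeros per column and $O(p^{3/2}\log^{12}B)$ rows, such that
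$\|\Phi x\|_1\le\|x\|_1$ for all $x$ and $\|\Phi x\|_1\ge\|x\|_1/2$ for all $p$-sparse $x$. It is
the normalized adjacency matrix of a lossless expander.
\item[(K5)] \cite{Ach} For fixed $f,y$ and uniform $C\in\{\pm t^{-1/2}\}^{t\times G}$, the
probability that $|\ip{Cf}{Cy}-\ip fy|>\delta\|f\|\|y\|$ is at most $4e^{-\Omega(\delta^2t)}$.
\item[(K6)] \cite{War,PR} A list of $p$ real polynomials of degree at most $8$ in $v$ variables
takes at most $(O(p))^v$ sign patterns in $\{-,0,+\}^p$.
\end{itemize}

\subsection{Sparse times thin}

The next lemma is the algorithm of~\cite{AV}, transposed. We include a proof because we need
real entries and a different range of parameters.

\begin{lemma}\label{lem:thin}
Fix $\eta>0$. The product of $M\in\R^{n\times d}$ and $X\in\R^{d\times D}$ can be computed in
time $O(\nnz(M)D^\eta+nd/D+(n+d)\poly(D))$.
\end{lemma}

\begin{proof}
Assume $D=4^m$. Take left variables $x_i,p_{ab}$ and right variables $y_j,q_{ab}$, where
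$i,j\in[3]$ and $a,b\in[2]$. Put $p_{i3}=q_{3j}=0$, $p_{3j}=-p_{1j}-p_{2j}$ and
$q_{i3}=-q_{i1}-q_{i2}$. Define ten pairs of linear forms:
\[
\phi_{ij}=x_i+p_{ij},\quad\psi_{ij}=y_j+q_{ij},\qquad
\phi_0=-(x_1+x_2+x_3),\quad\psi_0=y_1+y_2+y_3 .
\]
The columns of $(p_{ij})$ and the rows of $(q_{ij})$ sum to zero. So the ten products
$\phi\psi$ add up to $\sum_{a,b\le2}p_{ab}q_{ab}$, which is Sch\"onhage's identity~\cite{Sch}.

Let $\lambda=(9\rho+1)m$ for an integer constant $\rho$. Consider tensors
$\mathbf x,\mathbf y\in(\R^7)^{\otimes\lambda}$ supported on the indices with exactly $m$
positions of type $p$, respectively $q$. Write such an index as $(S,i,u)$, with $|S|=m$,
$i\in[3]^{\lambda-m}$ and $u\in[4]^m$. A string $\sigma$ of length $\lambda$ over the ten symbols
defines forms $\phi_\sigma,\psi_\sigma$ by tensoring. Put
$f(\sigma)=\phi_\sigma(\mathbf x)\psi_\sigma(\mathbf y)$. We allow an extra symbol $*$, which means
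summation over the ten symbols. Let $\sigma(S,i,j)$ have $*$ on $S$ and the pairs $(i_l,j_l)$
elsewhere. Each $*$ forces a $p$ and a $q$, and this uses up all $m$ of them. Hence
\[
f(\sigma(S,i,j))=\sum_u\mathbf x[S,i,u]\,\mathbf y[S,j,u].
\]

Pad $M$ and cut it into tiles, with rows indexed by $(S,i)$ and columns by $j$. For each band of
columns put $\mathbf y[S,j,u]=X_{ju}$ and compute all $\psi_\sigma(\mathbf y)$. For each band of
rows, treat $\mathbf x$ as unknown. The entries of $MX$ in this band are the coefficients of the
linear form $\sum M_{(S,i),j}f(\sigma(S,i,j))$, summed over its tiles.

In one tile, start from the strings of the nonzero entries. Repeatedly replace the leftmost $*$
by the ten symbols, taking strings in order of decreasing number of stars and merging equal
strings. This gives a coefficient for each string $\sigma$ without stars. Multiply it by
$\psi_\sigma(\mathbf y)$ and add it to the band's coefficient of $\phi_\sigma$. The forms
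$\phi_\sigma$ are expanded once per band. The work outside the tiles is $\poly(D)$ per band.

It remains to count the strings that occur in a tile with $z'$ nonzeros. Call the number of
symbols $0$ and $*$ the weight of a string. Every $0$ lies to the left of every $*$. So at most
$(m+1)\beta_v$ strings of weight $v$ occur, where $\beta_v=\binom\lambda v9^{\lambda-v}$. The tile
has $\beta_m$ positions, and $\beta_{v-1}\le\beta_v/\rho$ for $v\le m$. Also, one starting string
leads to at most $(m+1)\binom mv9^v$ strings of weight $m-v$. For any $\theta>0$, the number of
strings is therefore at most
\[
(m+1)\Big(z'\sum_{v\le\theta m}\binom mv9^v+2\rho^{-\theta m}\beta_m\Big).
\]
Choose $\theta$ so that the sum is at most $D^{\eta/2}$, and then $\rho$ so that
$\rho^\theta\ge16$. Each string costs $O(\lambda)=O(\log D)$, so the tile costs
$O(z'D^\eta+\beta_m/D)$.
\end{proof}

\subsection{Merging coresets}

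The next lemma combines the coresets of~\cite{CEMMP} with a split into sparse and dense columns
as in~\cite{YZ}.

\begin{lemma}\label{lem:coreset}
Fix $\eta>0$. Let $X\in\R^{n\times d}$, $r\ge1$, $0<\eps'\le1$ and $b=r/\eps'^2$. One can compute
at most $r$ orthonormal columns $V$ with $\|X-XVV^T\|_F^2\le(1+\eps')\|X-X_r\|_F^2$,
deterministically, in time
\[
O\big(\min\{\nnz(X)\sqrt b,\ nd\}\,b^\eta+n\poly(b)+d\poly(b\log 2n)\big).
\]
Applied to $X^T$ with $r=k+h'$ and $\eps'=1/h'$, this gives a matrix $U=\Cover(X,h')$
satisfying~\eqref{eq:cover}.
\end{lemma}

\begin{proof}
{\it Gram matrices:} Let $Y$ consist of $p$ rows. By (K2), $YY^T$ costs
$O(dp^{1+\eta})+\poly(p)$. Alternatively, treat the columns with at most $\sqrt p$ nonzeros
directly, and apply (K2) to the at most $\nnz(Y)/\sqrt p$ others. This costs
$O(\nnz(Y)p^{1/2+\eta})+\poly(p)$.

{\it One reduction:} Let $U$ hold the top $2r$ left singular vectors of $Y$. Put
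$Y'=Y-UU^TY$ and $\mu=\|Y-Y_r\|_F$, so that $\|Y'\|^2\le\mu^2/r$. Let $v$ be the vector of row norms
of $Y'$, and let $F=[\,U,\ \sqrt r\,Y'/\mu,\ v/\mu\,]$, omitting the last two parts if $\mu=0$.
Then $\|F\|^2\le3$ and $\|F\|_F^2\le4r$, and $FF^T$ can be computed from $YY^T$. Apply (K1) to a
scaled square root of $FF^T$. We get a diagonal $S$ with $O(r/\beta^2)$ nonzeros such that
$\Xi=S^2-\mathrm{Id}$ satisfies $\|F^T\Xi F\|\le\beta$.

Let $P$ be an orthogonal projection of rank at most $r$, and let $\bar P=\mathrm{Id}-P$. The
difference $\|SY\bar P\|_F^2-\|Y\bar P\|_F^2$ equals
\[
\ip{U^TY\bar P}{(U^T\Xi U)U^TY\bar P}+2\ip{U^TY\bar P}{U^T\Xi Y'}+v^T\Xi v-\tr(PY'^T\Xi Y').
\]
In absolute value the four terms are at most $\beta\|Y\bar P\|_F^2$,
$2\sqrt2\beta\mu\|Y\bar P\|_F$, $\beta\mu^2$ and $\beta\mu^2$. As $\mu\le\|Y\bar P\|_F$,
replacing $Y$ by $SY$ changes every such projection cost by a factor $1\pm6\beta$.

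{\it Levels:} At level $i=1,2,\dots$ put $\beta_i=\eps'/(60i^2)$. Choose $p_i=O(bi^4)$ so that a
reduction keeps at most $p_i/4$ rows. If more than $p_i$ rows remain, sort them by decreasing
number of nonzeros (by counting sort), cut them into groups of $p_i$, and reduce each group. The
number of rows at least halves. No row has more nonzeros than any row of the preceding group, so
the number of nonzeros goes from $z_i$ to at most $z_i/4+p_id$. The costs form convergent series,
apart from $d\poly(p_i)$ on each of $O(\log 2n)$ levels. This gives the stated time.

When at most $p_i$ rows remain, let $V$ hold their top $r$ right singular vectors. Since
$\sum_i6\beta_i\le\eps'/6$, its cost for $X$ is within a factor
$e^{\eps'/6}/(1-\eps'/6)\le1+\eps'$ of optimal.

{\it The bound~\eqref{eq:cover}:} Here $\|U^TX\|_F^2\ge\|X_r\|_F^2-\tau(X)^2/h'$. Let $\sigma$
and $u$ be the top singular value and left singular vector of $X-UU^TX$. Adding $u$ to $U$ raises
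$\|U^TX\|_F^2$ by $\sigma^2$. If $U$ already has $r$ columns, also remove its weakest direction,
which loses at most $\sigma_r(X)^2\le\tau(X)^2/h'$. The result cannot exceed $\|X_r\|_F^2$, so
$\sigma^2\le2\tau(X)^2/h'$.
\end{proof}

\subsection{Low-rank matrices with balanced groups}

\begin{lemma}\label{lem:mix}
Let $Y=U\Sigma V^T$ be the SVD of a matrix of rank at most $r$. Put $\hat U=U\Sigma^{1/2}$ and
$\hat V=V\Sigma^{1/2}$. Suppose that the rows, and also the columns, are divided into $T$ groups,
and that $Y$ has squared Frobenius norm at most $\mu$ on each group. Let
$a_I=\|\hat U_I\|_F^2$ and $b_J=\|\hat V_J\|_F^2$. Then:
\begin{enumerate}
\item[(a)] $\sum_Ia_I^2\le r\mu$ and $\sum_Jb_J^2\le r\mu$.
\item[(b)] If $\Gamma$ is a pattern~\eqref{eq:pattern} of order $T$ on the pairs of groups, then
$\|Y\|_F^2\le q\|P_\Gamma(Y)\|_F^2+r\mu\sqrt{qT}$.
\end{enumerate}
\end{lemma}

\begin{proof}
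We have $a_I=\ip{U_I\Sigma}{U_I}\le\|Y_I\|_F\|U_I\|_F$ and $\sum_I\|U_I\|_F^2\le r$. This
gives (a).

The matrix $q\Gamma-\mathbf 1\mathbf 1^T$ is the sum, over the nontrivial additive characters
$\chi$ of $\F_q$, of the matrices with entries $\chi(\ip xy)\chi(x_0)\chi(y_0)\chi(-\zeta)$. Each
has norm $q\sqrt{T/q}$, and their row spaces and their column spaces are mutually orthogonal. So
$\|q\Gamma-\mathbf 1\mathbf 1^T\|=\sqrt{qT}$. The squared norm of $Y$ on the pair $(I,J)$ is
$\ip{\hat U_I^T\hat U_I}{\hat V_J^T\hat V_J}$, and the two factors have Frobenius norms at most
$a_I$ and $b_J$. Hence
$|q\|P_\Gamma(Y)\|_F^2-\|Y\|_F^2|\le\sqrt{qT}\,(\sum_I a_I^2\sum_J b_J^2)^{1/2}$, and (b) follows
from (a).
\end{proof}

\section{Proofs of Section~\ref{sec:main}}\label{app:main}

\subsection{Trimming}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
Suppose that a matrix $X$ has at most $s$ nonzeros per column and squared row norms at most
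$\rho$. Then $\|X\|^2\le s\rho$, because $\|u^TX\|^2\le s\sum_{i,j}u_i^2X_{ij}^2$ by
Cauchy--Schwarz.

Restrict a strip to its light columns. Let $X'$ be the marked rows and $X''$ the others, and let
$\rho$ be the smallest squared row norm of $X'$. Scale every row of $X'$ down to squared norm
$\rho$. By (P2), $\tau(X')^2\ge2hs\rho-ks\rho\ge hs\rho$. Therefore
\[
\|X''\|^2\le s\rho\le\tau(X')^2/h,\qquad
\|X''\|_F^2\le\tau(X'')^2+ks\rho\le\tau(X'')^2+\tau(X')^2 .
\]
Summing over the strips with (P1) gives both bounds on $\Delta$.

A row has at most a $1/B$ fraction of the nonzeros of the preceding strip. So the marked rows
have at most $2hs(z/B+d)\le2z/\kappa^2+Bd$ nonzeros. Forming the blocks needs only counting and
sorting the rows.

To find the chunks, halve the set of columns $\log_2(B/g)$ times. Suppose that every row has at
most $w'$ nonzeros in the current set. Pair up its columns and send one of each pair to each half.
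The method of conditional expectations~\cite{AS} makes these choices so that every row has at most
$w'/2+O(\sqrt{w'\log B})$ nonzeros in each half. Its time is linear in the number of nonzeros,
rows and columns. So $\sqrt{w'}$ is replaced by at most $\sqrt{w'/2}+O(\sqrt{\log B})$. Starting
from $w'=B/g$, we end with $w'=O(\log B)\le w$. There are fewer than $B/g$ splits, so the time
bound follows from~\eqref{eq:dense}.
\end{proof}

\subsection{Initialization}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Pad $M$ to a $B\times B$ matrix, and write $\tau=\tau(M)$. Let $q=\kappa^c$, so that $B=q^{17}$.
Let $\Gamma$ be a pattern~\eqref{eq:pattern} of order $B$. Take $\Phi$ from (K4) with $p=q^{10}$;
it has at most $B/q$ rows. For a $B\times B$ matrix $X$, let $\nu(X)$ be the largest of the numbers
\[
|X_{ij}|\ \text{ for }(i,j)\in\Gamma,\qquad
\|\Phi x\|_1/B\ \text{ for the rows and columns $x$ of }X .
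\]
This is a seminorm. From the numbers above we can find an entry of magnitude at least $\nu(X)$ by
reading one row or column of $X$. In particular $\nu(X)\le\|X\|_F$.

{\it Step 1: if $X$ has rank at most $r=3k$, then $\|X\|_F\le\Lambda\nu(X)$ with
$\Lambda=21B^2$.} Write $\nu=\nu(X)$. Apply (K3), with $\theta=1/(2r\sqrt{qB})$, to bases of the
column space and the row space of $X$. We get $X'=D_1XD_2$, in which every row and column has
squared norm at most $\theta\|X'\|_F^2$. The sets $S_1,S_2$ of rescaled rows and columns have size
at most $r/\theta=18k^2q^9\le p$. Lemma~\ref{lem:mix}(b), with singletons as groups, gives
\[
\|X'\|_F^2\le2q\|P_\Gamma(X')\|_F^2\le2B^2\nu^2 .
\]
So the entries of $X$ outside the rows $S_1$ and outside the columns $S_2$ have absolute sum at
most $\sqrt2B^2\nu$. For a vector $x$ and a set $S$ of size at most $p$, (K4) gives
\[
\|x\|_1\le2\|\Phi x_S\|_1+\|x_{S^c}\|_1\le2\|\Phi x\|_1+3\|x_{S^c}\|_1 .
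\]
Apply this with $S=S_1$ to the columns outside $S_2$, and then with $S=S_2$ to all rows. We get
$\|X\|_1\le(2+3(2+3\sqrt2))B^2\nu\le\Lambda\nu$.

Now let $E=M-L$ with $L$ of rank at most $2k$. Step 1 applies to $M_k-L$, so
\begin{equation}\label{eq:nu}
\|E\|_F\le\Lambda(\nu(E)+\tau)+\tau\le\Lambda(\nu(E)+2\tau).
\end{equation}

{\it Step 2: elimination.} Put $E^{(0)}=M$ and $\nu_i=\nu(E^{(i)})$. For $i=0,\dots,2k-1$, stop if
$\nu_i=0$. Otherwise find an entry of $E^{(i)}$ of magnitude at least $\nu_i$, and perform one step
of Gaussian elimination with this pivot to get $E^{(i+1)}$. The matrix $M-E^{(i)}$ has rank at most
$i$. Let $\nu_*$ be the smallest $\nu_i$ with $i<2k$, and let $L'=M-E^{(i)}$ for that $i$.

We claim that $\nu_*\le3\Lambda\tau$. We may assume $\nu_*>\tau$, so all $2k$ steps take place.
By~\eqref{eq:nu}, $\sigma_{i+1}(M)\le\|E^{(i)}\|_F\le3\Lambda\nu_i$. The product of the pivots is,
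up to sign, a $2k\times2k$ minor of $M$. Hence
\[
\nu_*^k\prod_{i<k}\nu_i\ \le\ \prod_{i<2k}\nu_i\ \le\ \prod_{i=1}^{2k}\sigma_i(M)\ \le\
\tau^k\prod_{i<k}3\Lambda\nu_i ,
\]
which proves the claim. By~\eqref{eq:nu}, $\|M-L'\|_F=O(B^4)\tau$. Output $L=(L')_k$, restricted
to the rows of the block. By (P2), its error is at most $2\|M-L'\|_F+\tau$.

{\it Time:} We store $P_\Gamma(E^{(i)})$, $\Phi E^{(i)}$ and $E^{(i)}\Phi^T$, which have $O(B^2/q)$
entries, and we keep $M-E^{(i)}$ in factored form. The initial values cost
$O(\nnz(M)\log^6B+B^2/q)$. Each step reads $O(1)$ rows and columns and makes a rank-one update, in
time $O(B^2/q)$. Finally, $kB^2/q\le sB$.
\end{proof}

\subsection{Good tables}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
By (K5) and a union bound over $G+1$ vectors, a uniform sign matrix fails to preserve a fixed pair
with probability at most $\gamma/4$.

Regard the entries of all $u_I,u_I',V_J,V_J'$ as $O(kGT)$ variables. For each $(I,J)$ put
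$\ell=V_J'u_I'$ and $y=V_Ju_I$, and list the polynomials
\[
\ell_a^2-\ell_b^2\quad(a,b\in[G]),\qquad
(\ip{Cf}{Cy}-\ip fy)^2-\delta^2\|f\|^2\|y\|^2 .
\]
Here $C$ ranges over \emph{all} $2^{tG}$ sign matrices, and $f$ ranges over the coordinate vectors
and the restrictions of $\ell$ to all subsets of $[G]$. The list has $T^22^{O(tG)}$ polynomials of
degree at most $8$, and it does not depend on the table. By (K6) and $t\le\kappa^2$, the number of
sign patterns is at most
\[
\exp\big(O(kGT(tG+\log T))\big)=\exp(O(\kappa^{13}T)).
\]
A sign pattern determines, for every $(I,J)$, the set of matrices that fail to preserve
$(\ell,y)$. This set has measure at most $\gamma/4$. The $C_{IJ}$ of a uniform table are
independent. So, for a fixed pattern, more than $\gamma T^2/2$ of them fail with probability at most
$\exp(-\gamma T^2/12)=\exp(-\kappa^{14}T/12)$. A union bound over the patterns completes the proof.
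\end{proof}

\subsection{Descent}\label{app:descent}

Fix a round. Let $L$, $E$ and $e$ have their values at its start. Put $R=\mathrm{Id}-QQ^T$ and
$Y=(RM)_k$. The projection $R$ is zero on the large rows and block diagonal over the row groups; we
write $R^{(I)}$ for its blocks. By construction $RL=0$, so $RM=RE$. Also, $RM$ vanishes on the large
rows and the large chunks. The matrix $Y$ is obtained from $RE$ by a projection on the left, and also
by a projection on the right. So its row norms and column norms are at most those of $RE$. This gives
two facts, however the $U_I$ were chosen.
\begin{itemize}
\item[(Y1)] $Y$ vanishes on the large rows and the large chunks. It has squared norm at most $2e/T$
on every row group and on every group of chunks.
\item[(Y2)] $RY=Y$, and $\|Y\|_F^2=\ip{RE}{Y}=\ip EY\le e$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
We must show that $\|Y\|_F^2\le\eps e$. A \emph{cell} is a pair of a row $i$ and a chunk $p$, neither
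of them large. Let $I$ and $J$ be their groups. Let $x,\ell,y\in\R^G$ be the parts of $E,L,Y$ in the
cell, padded with zeros. By (Y1) and (Y2),
\begin{equation}\label{eq:split}
\|Y\|_F^2=\sum_I\ip{E_IS_I}{Y_IS_I}+\sum_{\text{cells}}\big(\ip xy-\ip{C_{IJ}x}{C_{IJ}y}\big).
\end{equation}
Call the cell \emph{bad} if $C_{IJ}$ does not preserve $(\ell,y)$. We bound three contributions.

{\it The sketched term:} We have $\|S_I\|^2\le G$, and so
$\tau(M_IS_I)\le\|E_IS_I\|_F\le\sqrt G\|E_I\|_F$. Using $RY=Y$, $RE=RM$ and~\eqref{eq:cover},
\[
\ip{E_IS_I}{Y_IS_I}=\ip{R^{(I)}M_IS_I}{Y_IS_I}
\le\|R^{(I)}M_IS_I\|\sqrt k\,\|Y_IS_I\|_F\le G\sqrt{2k/\kappa^{13}}\,\|E_I\|_F\|Y_I\|_F .
\]
The sum over $I$ is at most $e\sqrt{2k/\kappa^3}\le\eps e/8$.

{\it Cells that are not bad:} The vector $x+\ell$ is the part of $M$ in the cell, so it is
$w$-sparse. The best $w$-sparse approximation of $\ell$ is $\ell-\ell^\flat$, and therefore
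$\|\ell^\flat\|\le\|x\|$. The vector $x+\ell^\flat=(x+\ell)-(\ell-\ell^\flat)$ is $2w$-sparse and has
norm at most $2\|x\|$. Write $x=(x+\ell^\flat)-\ell^\flat$ and expand the first part in coordinate
vectors. The term of the cell in~\eqref{eq:split} is then at most
\[
\delta\|y\|\big(\|x+\ell^\flat\|_1+\|\ell^\flat\|\big)\le4\sqrt w\,\delta\|x\|\|y\|
=\sqrt{\eps/2}\,\|x\|\|y\| .
\]
These terms add up to at most $\sqrt{\eps e/2}\,\|Y\|_F\le\eps e/4+\|Y\|_F^2/2$.

{\it Bad cells:} Write $Y=\hat U\hat V^T$ as in Lemma~\ref{lem:mix}. Let $a_i$ be the squared norm of
row $i$ of $\hat U$, and let $b_p=\|\hat V_p\|_F^2$. Then $\|y\|^2\le a_ib_p$ in the cell $(i,p)$.

From each row group $I$ draw one row $i$ with probability $a_i/a_I$. Independently, from each group
$J$ draw one chunk $p$ with probability $b_p/b_J$. Groups of weight zero are skipped. Since $L$ and
$Y$ have rank at most $k$, the pairs $(\ell,y)$ of the drawn cells have the form
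$(V'_Ju'_I,V_Ju_I)$. So for every outcome at most $\gamma T^2$ drawn cells are bad. By
Cauchy--Schwarz, (Y1) and Lemma~\ref{lem:mix}(a),
\[
\sum_{\text{bad cells}}a_ib_p
=\mathbb E\sum_{(I,J):\ \text{drawn cell bad}}a_Ib_J
\le\sqrt\gamma\,T\Big(\sum_Ia_I^2\sum_Jb_J^2\Big)^{1/2}\le2k\sqrt\gamma\,e .
\]
We have $\|C_{IJ}^TC_{IJ}-\mathrm{Id}\|\le G$. So the bad cells contribute at most
$G\sqrt e\,(2k\sqrt\gamma\,e)^{1/2}=e\sqrt{2k/\kappa^3}\le\eps e/8$.

Altogether, \eqref{eq:split} gives $\|Y\|_F^2\le\eps e/2+\|Y\|_F^2/2$.
\end{proof}

\subsection{Merging}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Consider a core $K$. By (P1), $\hd{K-H}^2\le\xi\tau(K)^2$. In each block
$\tau(M-QQ^TM)\le\tau(M)$, so also $\|K-H\|_F^2\le(1+\xi)\tau(K)^2$. Hence
$\tau(H)\le(2+\sqrt\xi)\tau(K)$. Using~\eqref{eq:cover}, $\sqrt{2k/h}\le\eps/2$ and
$\eps\le\sqrt\xi/2$, we get
\[
\hd{K-U_KU_K^TK}\le\sqrt{2k/h}\,\tau(H)+\hd{K-H}\le2\sqrt\xi\,\tau(K).
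\]
Write $\tau=\tau(A)$. The matrix $A'-WW^TA'$ vanishes outside the cores, so (P1) gives
$\hd{A'-WW^TA'}^2\le4\xi\tau^2$. By Lemma~\ref{lem:trim}, $\tau(Z)\le\tau(A')\le2\tau$. Now (P3)
gives
\[
\|A'-L\|_F^2\le\|A'-WW^TA'\|_F^2+(1+\eps)\tau(Z)^2\le\tau(A')^2+(4\xi+4\eps)\tau^2 .
\]
The supports of $A'$ and $\Delta$ are disjoint, so every $X$ satisfies
\[
\|A-X\|_F^2=\|A'-X\|_F^2-2\ip X\Delta+\|\Delta\|_F^2 .
\]
Subtract this identity for $X=A_k$ from the one for $X=L$, and use $\|A'-A_k\|_F\ge\tau(A')$. With
$x=\|A-L\|_F\ge\tau$,
\[
x^2-\tau^2\le(4\xi+4\eps)\tau^2+2\sqrt{2k}\,\|\Delta\|\,\|L-A_k\|_F
\le(4\xi+4\eps)\tau^2+\eps\tau(x+\tau).
\]
The last term is at most $2\eps x^2$, and the lemma follows.
\end{proof}

\section{Proofs of Section~\ref{sec:explicit}}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Fix a block and a round, and write $\tau=\tau(M)$. Let $R$ and $Y$ be as in
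Appendix~\ref{app:descent}, and let $\Gamma$ be the chosen pattern. By the choice of the $U_I$
and (P1),
\[
\|P_\Gamma(RM)\|_F^2\le\sum_I2\tau(M^{(I)})^2\le2\tau^2 .
\]
Moreover $\|RM-Y\|_F=\tau(RM)\le\tau$. Hence $\|P_\Gamma(Y)\|_F^2\le(1+\sqrt2)^2\tau^2\le6\tau^2$.
By (Y1) and Lemma~\ref{lem:mix}(b),
\[
\|Y\|_F^2\le6q\tau^2+2k\sqrt{q/T}\,e\le6q\tau^2+e/2 .
\]
By (P3), the round replaces $e$ by at most $(1+6q)\tau^2+e/2$. By Lemma~\ref{lem:init}, the last
round starts with $e\le(3+12q)\tau^2$. In that round $\|Y\|_F^2\le13q\tau^2\le26\alpha^2\tau^2$.
Lemma~\ref{lem:merge}, with $\xi=26\alpha^2$ and $\eps=1/4$, gives
$\|A-L\|_F^2\le212\alpha^2\tau(A)^2$.

For the time, note that $\kappa=O(k)$ and $T\le64k^3\le\kappa^{40}$. By the sparse bound in
Lemma~\ref{lem:coreset}, the new Step~\ref{step:sketch} costs
$O(\nnz(M)k^{1/2+\eta/100}/q+sB)$. All other steps are as in Section~\ref{sec:time} and cost
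$O(zk^\eta)+\tO(N\poly(k))$ in total. Since $\alpha^2\le\min\{q,\sqrt k\}$, the stated bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Apply Theorem~\ref{thm:explicit} with $\alpha=k^{1/4}$ for $k=1,2,4,\dots$. The output is
$L=WW^TA'VV^T$. So $\|L\|_F\le\|A'\|_F\le\|A\|_F$, and $\|L\|_F=\|A\|_F$ holds only if $L=A$. This
equality can be tested from the factors in time $O(z+N\poly(k))$. If $k\ge r$ then $\tau(A)=0$ and
$L=A$. So the test succeeds for some $k<2r$. At that point the rank and a rank factorization follow
from the factors of $L$ in time $N\poly(k)$.
\end{proof}

\end{document}
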